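\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\ue}{u^\ep}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pe}{(P^{\ep})}
\newcommand{\Pz}{(P^{0})}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\ee}{\mathbf e}
\newcommand{\vt}{\vartheta}

\title{The singular limit of reaction-diffusion systems\\
without comparison principle or variational structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-12mm}

\begin{abstract}
We consider systems $\ep^k u_t=\ep^2D\Delta u+F(u)+\ep G(x,t,u)$
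with any number of components, any parabolic diffusion matrix, and
no monotonicity or gradient structure. Assuming only that a planar
wave is spectrally stable, we prove that curved layers persist and
obey their formal law of motion for as long as the limit interface
is smooth. A standing wave gives motion by mean curvature, with an
error of order $\ep$. A travelling front or pulse gives the
eikonal-curvature law, with an error of order $\ep^2$ for prepared
data.

Next we consider bistable kinetics and initial data independent of
$\ep$. We show that a layer is generated within a time of order
$\ep^k|\ln\ep|$ and then obeys the same laws, provided that one
particular solution of the one-dimensional problem converges to the
wave. The results apply to FitzHugh-Nagumo systems in which both
components are fast.
\end{abstract}

\section{Introduction}

\subsection{Systems with a stable planar wave}

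When reaction is much faster than diffusion, solutions are typically
close to an equilibrium of the kinetics except in a thin layer, and
one would like to replace the equation by a law of motion for that
layer. For the perturbed Allen-Cahn equation, Alfaro, Hilhorst and
Matano \cite{AHM} justified this replacement for general initial
data, with an error comparable to the thickness of the layer. Their
proof rests on the comparison principle, and other proofs rest
either on this principle or on an energy. Many of the systems for
which interface laws are used, such as models of excitable media,
have neither. We show that neither is needed.

We study the system
\[
\Pe\qquad \ep^k u_t=\ep^2D\Delta u+F(u)+\ep G(x,t,u)
\quad\text{in }\R^N\times(0,T],
\]
where $N\ge2$, $u\in\R^m$, and $D$ is a real matrix whose
eigenvalues have positive real parts. The functions $F,G$ are
smooth, and $G$ and all its derivatives are bounded when $u$ stays
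in a bounded set. The exponent $k$ is fixed below. The symbol
$\|\cdot\|$ denotes the supremum norm.

Let $U$ be a nonconstant planar wave with speed $c\in\R$:
\begin{equation}\label{wave}
DU''+cU'+F(U)=0,\qquad U(\pm\infty)=\alpha_\pm .
\end{equation}
The case $\alpha_-=\alpha_+$ of a pulse is allowed. Let
$L=D\partial_z^2+c\partial_z+F'(U)$ act on bounded uniformly
continuous functions. Our hypothesis is the usual one of spectral
stability.
\begin{itemize}
\item[{\bf(S)}] For all $\xi\in\R$, the eigenvalues of
$F'(\alpha_\pm)-\xi^2D$ have negative real parts. Zero is an
isolated, algebraically simple eigenvalue of $L$. The rest of the
spectrum of $L$, and the spectrum of $L-\xi^2D$ for $\xi\ne0$, lie
in $\{\mathrm{Re}\,\lambda<0\}$. Finally
\[
b:=\int_\R\Psi\cdot DU'\,dz>0,
\]
where $\Psi$ is the bounded solution of $L^*\Psi=0$ with
$\int\Psi\cdot U'=1$.
\end{itemize}
If $D=I$, then $b=1$ and (S) is just one-dimensional spectral
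stability. We choose the time scale on which the layer moves:
\[
k=2\quad\text{if }c=0,\qquad k=1\quad\text{if }c\neq0 .
\]

Let $\Gamma_0$ be a smooth compact hypersurface, with interior
$\Omega_0^-$ and exterior $\Omega_0^+$. Set
$\gamma(x,t)=-\int\Psi\cdot G(x,t,U)\,dz$. The limit problem is
\[
\Pz\qquad
V_n=\begin{cases}-b(N-1)\kappa+\gamma&\text{if }c=0,\\
c&\text{if }c\ne0,\end{cases}
\qquad\Gamma_t\big|_{t=0}=\Gamma_0,
\]
where $V_n$ is the outward normal velocity and $\kappa$ the mean
curvature. We fix $T$ such that $\Pz$ has a smooth embedded solution
on $[0,T]$. We write $\Omega_t^\pm$ for the two sides of $\Gamma_t$,
$n$ for the outward normal, and $X(s,t)$, $s\in\Gamma_0$, for the
normal trajectories. The signed distance $d(x,t)$ to $\Gamma_t$,
positive in $\Omega_t^+$, is smooth in a tube $\{|d|<4d_0\}$. There
we denote by $X(s(x,t),t)$ the point of $\Gamma_t$ nearest to $x$. A
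function $\phi(s,t)$ is extended to $\R^N$ by
$\bar\phi=\chi(d)\,\phi(s(x,t),t)$, where $\chi$ is a smooth cut-off
equal to $1$ on $[-d_0,d_0]$ and supported in $[-2d_0,2d_0]$. When
$c\ne0$ we also put
\begin{equation}\label{h1}
h_1(s,t)=\int_0^t\big(-b(N-1)\kappa+\gamma\big)(X(s,t'),t')\,dt'.
\end{equation}

\begin{thm}[Motion of interface]\label{motion}
Assume {\rm(S)}. There exist $\delta_*,\ep_0,C>0$ with the following
property. If $\ep<\ep_0$ and the initial value is continuous with
\[
\delta:=\|\ue(\cdot,0)-U(d(\cdot,0)/\ep)\|\le\delta_*,
\]
then the solution $\ue$ of $\Pe$ exists on $[0,T]$, and
\begin{equation}\label{est-motion}
\Big|\ue(x,t)-U\Big(\frac{d(x,t)}\ep-h^\ep(x,t)\Big)\Big|
\le C\Big(\ep+\frac{\delta}{1+t/\ep^k}\Big)
\end{equation}
on $\R^N\times[0,T]$, for a function $h^\ep$ satisfying
\[
|h^\ep|\le C(\delta+\ep+t)\ \text{ if }c=0,\qquad
|h^\ep-\bar h_1|\le C(\delta+\ep)\ \text{ if }c\ne0 .
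\]
\end{thm}

Thus for $c=0$ the layer stays within $O(\ep)$ of the mean curvature
flow $\Pz$. For $c\neq0$ and $\delta=O(\ep)$, it lies within
$O(\ep^2)$ of the surface $\{d=\ep\bar h_1\}$, which obeys the
{\it eikonal-curvature law}
\begin{equation}\label{eikonal}
V_n=c+\ep\big(-b(N-1)\kappa+\gamma\big)+O(\ep^2).
\end{equation}

\begin{rem}[Necessity of transverse stability]
The conclusion is false if some $L-\xi^2D$ has an eigenvalue with
positive real part. Indeed, perturb $U(d/\ep)$ by
$\delta\phi((x-x_0)/\ep)$, where $x_0\in\Gamma_0$ and $\phi$ has
compact support. Rescale, and let $\ep\to0$ and then $\delta\to0$.
The theorem implies that the linearization at the planar wave is
bounded in $L^\infty(\R^N)$ uniformly in time, which excludes such
an eigenvalue. \hfill$\square$
\end{rem}

We turn to initial data that contain no layer. The first stage of
the evolution is then governed by the kinetics $Y'=F(Y)$, which we
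assume to be bistable.
\begin{itemize}
\item[{\bf(K)}] $\alpha_-\neq\alpha_+$, and $F$ has a zero $a$ such
that $F'(a)$ has a simple eigenvalue $\mu>0$, with eigenvector
$\ee$, the other eigenvalues having negative real parts. The branch
of the unstable manifold of $a$ tangent to $\pm\ee$ tends to
$\alpha_\pm$. For all $\xi\in\R$, the eigenvalues of $F'(a)-\xi^2D$
have real parts less than $2\mu$.
\end{itemize}
We parametrize the unstable manifold by the smooth function $Z(r)$
such that $Z(0)=a$, $Z'(0)=\ee$ and $\mu rZ'=F(Z)$. Then
$Z(re^{\mu\tau})$ solves the kinetics, $Z(\pm\infty)=\alpha_\pm$,
and $Z',Z''$ are bounded. We prove in Section \ref{s:gen} that the
one-dimensional system $u_\tau=Du_{zz}+F(u)$ has exactly one
solution $\cU(z,\tau)$ with
\begin{equation}\label{ancient}
\sup_z|\cU(z,\tau)-Z(e^{\mu\tau}z)|=O(e^{2\mu\tau})
\quad\text{as }\tau\to-\infty .
\end{equation}
This solution describes the birth of a layer. Our last hypothesis
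says that the layer it produces is $U$.
\begin{itemize}
\item[{\bf(N)}] $\cU$ is global, and
$\|\cU(\cdot,\tau)-U(\cdot-c\tau-z_0)\|\to0$ as $\tau\to+\infty$,
for some $z_0$.
\end{itemize}
Let $\cB_\pm$ be the basins of $\alpha_\pm$ for the kinetics and
$W^s$ the stable manifold of $a$. We take
$\ue(\cdot,0)=u_0$, where $u_0$ is smooth, independent of $\ep$,
constant outside a compact set, and
\begin{equation}\label{data}
u_0(\Omega_0^\pm)\subset\cB_\pm,\qquad u_0(\Gamma_0)\subset W^s,
\qquad \partial_nu_0\ \text{is nowhere tangent to $W^s$ on }\Gamma_0.
\end{equation}

\begin{thm}[Generation and motion of interface]\label{general}
Assume {\rm(S), (K), (N)} and \eqref{data}, and set
$t^\ep=\mu^{-1}\ep^k|\ln\ep|$. There exist $\ep_0,C>0$ such that,
for $\ep<\ep_0$, the solution $\ue$ exists on $[0,T]$ and
\begin{equation}\label{est-general}
\Big|\ue(x,t)-U\Big(\frac{d(x,t-t^\ep)}\ep-h^\ep(x,t)\Big)\Big|
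\le C\Big(\ep+\frac1{1+(t-t^\ep)/\ep^k}\Big)
\end{equation}
on $\R^N\times[t^\ep,T]$, with $|h^\ep|\le C$. If $c\neq0$, there is
a continuous function $h_0$ on $\Gamma_0$ such that
\begin{equation}\label{fine}
\lim_{\ep\to0}\ \sup_{2t^\ep\le t\le T}
\Big\|\ue(\cdot,t)-U\Big(\frac d\ep-\bar h_0-\bar h_1\Big)
(\cdot,t-t^\ep)\Big\|=0 .
\end{equation}
\end{thm}

\begin{cor}[Thickness of interface]\label{thick}
Under the same assumptions, for each $\eta>0$ there exists $C$ such
that, for small $\ep$ and $t^\ep\le t\le T$,
\[
|\ue(x,t)-\alpha_\pm|\le\eta\quad\text{whenever}\quad
\pm d(x,t-t^\ep)\ge C\ep .
\]
If $c=0$, one may replace $d(x,t-t^\ep)$ by $d(x,t)$.
\end{cor}

For a scalar bistable equation all three hypotheses hold (see
Section \ref{s:appl}), and the corollary is the $O(\ep)$ estimate of
\cite{AHM}, here in the whole space and for smooth data. For
$c\neq0$, the theorem shows that the layer lags behind $\Gamma_t$ by
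$(c/\mu)\,\ep|\ln\ep|+O(\ep)$.

\begin{rem}[Scope]
Hypothesis (N) concerns a single solution in one space dimension. It
cannot be dispensed with, since by Theorem \ref{th-gen} every
solution with data \eqref{data} passes close to $\cU$. We do not go
beyond the singularities of $\Pz$, and we do not treat boundaries or
degenerate matrices $D$. \hfill$\square$
\end{rem}

The interface laws above have long been known formally; see Kuramoto
\cite{Ku} and Keener \cite{Ke}. For a single equation, motion by
mean curvature was justified by de Mottoni and Schatzman \cite{MS}
and Chen \cite{C1}, and beyond singularities in \cite{ESS,I}. The
$O(\ep)$ estimate for general data is due to \cite{AHM}, and the
profile was identified in \cite{AM}.

The results for systems known to us fall into three classes. In the
first, one fast component is coupled to a slow one, and the
comparison principle is applied to the fast equation
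\cite{C2,SS,AHM}. The second consists of order-preserving systems
\cite{EY,HKMN}. The third consists of gradient systems with prepared
data, for which one can also treat junctions or manifolds of wells
\cite{FLWZ,FM,LT}. Without such structure, the existing theory
concerns waves that are nearly planar or nearly radial
\cite{Ka,HS,Ro,RW}. The closest work is that of de Rijk and van
Winden \cite{RW}, on the stability of planar fronts under bounded
perturbations. To our knowledge, Theorems \ref{motion} and
\ref{general} are the first results on the motion of arbitrary
smooth interfaces, and on their generation, for general systems.

We borrow from \cite{C1,AHM} the approximation of the first stage by
the kinetics and the use of correctors. The decomposition of the
planar semigroup and the Cole-Hopf transformation of the phase come
from the stability theory of waves \cite{Ka,RW}. What replaces the
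comparison principle is an iteration in which the error is
repeatedly converted into a displacement of the interface, together
with a uniqueness argument for $\cU$.

\subsection{The FitzHugh-Nagumo system}

Our main example is
\begin{equation}\label{FN}
\begin{cases}
\ep^ku_t=\ep^2\Delta u+f(u)-\lambda v,\\
\ep^kv_t=\ep^2D_2\Delta v+\beta_1u-\beta_2v,
\end{cases}
\end{equation}
with $D_2,\beta_1,\beta_2>0$. Here $f$ is smooth and bistable: it
has exactly three zeros, with $f'<0$ at the outer ones and $f'>0$ at
the middle one. In \cite{AHM} the inhibitor is slow and the coupling
is of order $\ep$. In \eqref{FN} the parameters are independent of
$\ep$, and both components vary across the layer. For $\lambda>0$
the system is neither cooperative nor competitive.

\begin{thm}[Pulses]\label{pulse}
Let $D_2=\lambda=1$ and $f(u)=u(1-u)(u-a_0)$ with $0<a_0<1/2$. Fix
$\beta_2/\beta_1$ small, and let $\beta_1$ be sufficiently small.
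Then Theorem \ref{motion} applies to the fast pulse of \eqref{FN},
with $b=1$. Curved pulses therefore move by
$V_n=c-\ep(N-1)\kappa+O(\ep^2)$, in the sense of \eqref{eikonal}.
\end{thm}

\begin{thm}[Fronts]\label{front}
For any $f,D_2,\beta_1,\beta_2$ as above there exists $\lambda_0>0$
such that \eqref{FN} has a front $(u_*,v_*)$ satisfying {\rm(S),
(K), (N)} whenever $|\lambda|<\lambda_0$. If $f$ is odd, then $c=0$,
and the solutions with data \eqref{data} follow the flow
$V_n=-b(N-1)\kappa$ within $O(\ep)$, where
\begin{equation}\label{b-FN}
b=\frac{\beta_1\int(u_*')^2-\lambda D_2\int(v_*')^2}
{\beta_1\int(u_*')^2-\lambda\int(v_*')^2}.
\end{equation}
\end{thm}

Section \ref{s:formal} contains the formal derivation and the linear
estimates for planar waves. Generation is studied in Section
\ref{s:gen} and motion in Section \ref{s:motion}. The two stages are
joined in Section \ref{s:proof}. Section \ref{s:appl} deals with
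\eqref{FN}.

All the solutions we estimate will be shown to stay close to $U$, to
$\cU$, or to a bounded family of orbits of the kinetics. We may
therefore cut off $F$ and $G$ outside a large ball, and we assume
from now on that they are bounded with all their derivatives. The
letter $\vt$ denotes small positive constants.

\section{Formal derivation of the interface motion equation}
\label{s:formal}

\subsection{The correctors}

By (S), the points $\alpha_\pm$ are hyperbolic equilibria of the
ordinary differential equation \eqref{wave}. The theory of
exponential dichotomies \cite{He,San} gives the following facts.

\begin{lem}[Solvability condition]\label{solv}
The functions $U-\alpha_\pm$, $\Psi$ and their derivatives decay
exponentially as $z\to\pm\infty$. The spectral projection of $L$ at
$0$ is $\Pi\phi=U'\int\Psi\cdot\phi$. The equation $LW=\phi$ has a
bounded solution if and only if $\int\Psi\cdot\phi=0$, and there is
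then exactly one with $\int\Psi\cdot W=0$. If moreover
$\phi-\phi^\pm=O(e^{-\vt|z|})$ as $z\to\pm\infty$, then
$W-F'(\alpha_\pm)^{-1}\phi^\pm$, $W'$ and $W''$ are
$O(e^{-\vt|z|})$, with bounds that are linear in those for $\phi$.
\end{lem}

Substitute $u=U(d/\ep)+\ep W(x,t,d/\ep)$ into $\Pe$ and write
$\ep^{k-1}V_n=c+\ep V_1$. Since $d_t=-V_n$, the terms of order $\ep$
give
\[
LW=-V_1U'-(\Delta d)DU'-G(x,t,U).
\]
This equation is solvable exactly when $V_1=-b\Delta d+\gamma$. As
$\Delta d=(N-1)\kappa$ on the interface, we obtain $\Pz$ and
\eqref{eikonal}.

We shall use three correctors. Define $U_1(x,t,z)$ and $U_2(z)$ by
Lemma \ref{solv}, and put $U_3=-\frac12zU'$, so that
\begin{equation}\label{corr}
LU_1=-G(x,t,U)-\gamma U',\qquad LU_2=DU'-bU',\qquad
LU_3=-DU''-\tfrac c2U'.
\end{equation}
The functions $U_2,U_3$ decay exponentially with their derivatives.
The function $U_1$ and its derivatives in $(x,t)$ are bounded, and
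their $z$-derivatives decay exponentially.

\subsection{Linear estimates}

The semigroup $e^{\tau D\Delta}$ has a kernel with Gaussian bounds.
Hence every system $w_\tau=D\Delta w+B(y,\tau)w$ with bounded $B$
satisfies
\begin{equation}\label{crude}
\|w(\tau)\|\le Ce^{C\tau}\|w(0)\|,
\end{equation}
and the same is true in the norm $\|w/(1+|y-y_0|)\|$. Moreover, by
Duhamel's formula, bounded solutions converge locally uniformly for
$\tau>0$ if the coefficients converge boundedly and locally
uniformly and the data converge weakly-$*$ in $L^\infty$.

\begin{lem}\label{planar}
{\rm(i)} If $B$ is a constant matrix and the eigenvalues of
$B-\xi^2D$ have real parts less than $\nu$ for all $\xi\in\R$, then
the solutions of $w_\tau=D\Delta w+Bw$ satisfy
$\|w(\tau)\|\le Ce^{\nu\tau}\|w(0)\|$.

{\rm(ii)} Write $y=(y',z)$. The solution of
$w_\tau=D\Delta w+cw_z+F'(U(z))w$ with $w(0)=w_0\in L^\infty(\R^N)$
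satisfies $\|w(\tau)\|\le C\|w_0\|$ for $\tau\ge0$, and
\[
\Big\|w(\tau)-U'(z)\,e^{b\tau\Delta_{y'}}\!\int\Psi\cdot w_0\,dz\Big\|
\le\frac C\tau\|w_0\|\qquad\text{for }\tau\ge1 .
\]
\end{lem}

\begin{proof}
By \eqref{crude} we may take $\tau\ge1$, and by weak-$*$
approximation $w_0\in C_c^\infty$. In (ii), the expression to be
estimated is given by the operator-valued Fourier multiplier
\[
M_\tau(\sigma)=e^{\tau(L-\sigma D)}-e^{-b\sigma\tau}\Pi,
\qquad \sigma=|\xi|^2,\quad\xi\in\R^{N-1}.
\]
Put $\xi=\eta/\sqrt\tau$. It is enough to show that, for every
multi-index $\iota$,
\begin{equation}\label{mult}
\|\partial_\eta^\iota M_\tau(|\eta|^2/\tau)\|
\le C_\iota\,\tau^{-1}e^{-\vt|\eta|^2}.
\end{equation}
Indeed, the inverse Fourier transform in $\eta$ is then bounded by
$C\tau^{-1}(1+|y'|)^{-N}$, and the $L^1$ norm of a kernel is
unchanged when its multiplier is dilated.

For complex $|\sigma|<2\sigma_0$, with $\sigma_0$ small,
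perturbation theory for the sectorial operator $L$ gives
\[
e^{\tau(L-\sigma D)}=e^{\tau\lambda(\sigma)}\Pi(\sigma)+Q_\tau(\sigma),
\qquad\|Q_\tau(\sigma)\|\le Ce^{-\vt\tau}.
\]
All terms are analytic in $\sigma$, and
$\lambda(\sigma)=-b\sigma+O(\sigma^2)$, $\Pi(\sigma)=\Pi+O(\sigma)$.
With Cauchy's estimates for $Q_\tau$, this proves \eqref{mult} for
$\sigma\le\sigma_0$.

For $\sigma\ge\sigma_0$ we have
$\|e^{\tau(L-\sigma D)}\|\le Ce^{-\vt(1+\sigma)\tau}$. On compact
sets of $\sigma$ this follows from (S). For large $\sigma$ it holds
because $F'(U)$ is a bounded perturbation of
$D\partial_z^2+c\partial_z-\sigma D$, whose semigroup has norm at
most $Ce^{-\vt\sigma\tau}$. By Duhamel's formula, each derivative in
$\sigma$ costs a factor $C\tau$. Hence \eqref{mult} holds in this
range too.

The last argument, applied to the matrices $B-\nu I-\sigma D$ for
all $\sigma\ge0$ and with $\xi\in\R^N$, proves (i).
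\end{proof}

\section{Generation of interface}\label{s:gen}

In this section we assume (S), (K) and \eqref{data}. We use the
variables $y=x/\ep$ and $\tau=(t-t^\ep)/\ep^k$, in which
\begin{equation}\label{stretched}
u_\tau=D\Delta_yu+F(u)+\ep G .
\end{equation}
The initial time is $\tau_0=-\mu^{-1}|\ln\ep|$, so that
$e^{\mu\tau_0}=\ep$.

\begin{thm}\label{th-gen}
There exist continuous functions $p>0$ and $q$ on $\Gamma_0$ such
that, for every $S>0$,
\[
\ue(x,t^\ep+\ep^k\tau)-\cU\Big(\frac{d(x,0)}\ep+\frac qp,\
\tau+\frac{\ln p}\mu\Big)\to0\quad\text{as }\ep\to0,
\]
uniformly for $x\in\R^N$ and $|\tau|\le S$. Here $p,q$ are extended
to bounded continuous functions of $x$ with $\inf p>0$.
\end{thm}

\subsection{The bistable kinetics}

Let $\cO$ be the family of solutions of $Y'=F(Y)$ consisting of the
constants $a,\alpha_\pm$, the orbits on the unstable manifold of
$a$, and the forward orbits of the points of $u_0(\R^N)$, with
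arbitrary shifts of time. By (K), we can fix
$\mu<\mu_1<\mu_2<2\mu$ such that the eigenvalues of $F'(a)-\xi^2D$
have real parts less than $\mu_1$.

\begin{lem}\label{orbits}
Uniformly for $Y\in\cO$, the solution operator of $w'=F'(Y(\tau))w$
from time $\tau'$ to time $\tau\geq\tau'$ has norm at most
$Ce^{\mu(\tau-\tau')}$. That of $w_\tau=D\Delta w+F'(Y(\tau))w$ has
norm at most $Ce^{\mu_1(\tau-\tau')}$ in $L^\infty(\R^N)$.
\end{lem}

\begin{proof}
Fix small neighborhoods $O_a$ of $a$ and $O_\pm$ of $\alpha_\pm$,
the latter positively invariant. An orbit starting in a sufficiently
small neighborhood $O'$ of $a$ either stays in $O_a$, or leaves it
near the unstable manifold and then reaches $O_\pm$ within a bounded
time. Since $u_0(\R^N)$ is a compact subset of
$\cB_-\cup W^s\cup\cB_+$, its points reach $O'\cup O_-\cup O_+$
within a bounded time.

The domain of each $Y\in\cO$ thus splits into at most four
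intervals: one spent in $O_a$, one spent in $O_\pm$, and two of
bounded length. By hyperbolicity, on each of them
$\int|F'(Y)-B|\,d\tau\le C$, where $B$ is one of $F'(a)$,
$F'(\alpha_\pm)$. Both bounds now follow from Gronwall's inequality,
the second with the help of Lemma \ref{planar}(i).
\end{proof}

\begin{lem}\label{slow}
There exist $\Lambda_0,\eta_0,C>0$ with the following property. Let
$B(y,\tau)$ be continuous on $\R^N\times J$, with
$|B|\le\|F'\|+1$. Suppose that for each $y_0$, and each interval
$J'\subset J$ of length $\Lambda_0$, there is $Y\in\cO$ with
\[
|B(y,\tau)-F'(Y(\tau))|\le\eta_0(1+|y-y_0|)\quad\text{on }\R^N\times J'.
\]
Then the solutions of $w_\tau=D\Delta w+Bw$ satisfy
$\|w(\tau)\|\le Ce^{\mu_2(\tau-\tau')}\|w(\tau')\|$ for
$\tau'\le\tau$ in $J$.
\end{lem}

\begin{proof}
Regard $(B-F'(Y))w$ as a source term. Lemma \ref{orbits} and the
weighted form of \eqref{crude} give
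\[
|w(y_0,\tau'+\Lambda_0)|\le
\big(Ce^{\mu_1\Lambda_0}+C(\Lambda_0)\eta_0\big)\|w(\tau')\|.
\]
Choose $\Lambda_0$ and then $\eta_0$ so that the factor is at most
$e^{\mu_2\Lambda_0}$, and iterate.
\end{proof}

\subsection{Solutions close to the kinetics}

\begin{lem}\label{shadow}
For each $M$ there exist $S_0,C$ with the following property. Let
$0\le\ep\le e^{\mu\tau_0}$. Suppose that $A(y,\tau)$ is defined for
$\tau_0\le\tau\le-S_0$, and that for each $y$ there is $Y_y\in\cO$
with
\[
|A-Y_y|+|\nabla A|\le Me^{\mu\tau},\qquad
|A_\tau-D\Delta A-F(A)-\ep G(A)|\le Me^{2\mu\tau}.
\]
Then the solution of \eqref{stretched} with $u(\tau_0)=A(\tau_0)$
satisfies
\begin{equation}\label{shadow-est}
\|u(\tau)-A(\tau)\|\le Ce^{2\mu\tau}\qquad(\tau_0\le\tau\le-S_0).
\end{equation}
If $\ep=0$ and $\tau_0=-\infty$, there is exactly one solution with
$\|u-A\|=O(e^{2\mu\tau})$ as $\tau\to-\infty$, and it satisfies
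\eqref{shadow-est}.
\end{lem}

\begin{proof}
The difference $w=u-A$ solves a linear system with coefficient
$B=\int_0^1(F'+\ep G_u)(A+rw)\,dr$ and a source bounded by
$Me^{2\mu\tau}$. If $S_0$ is large, Lemma \ref{slow} applies as long
as $\|w\|$ is less than a fixed small constant. During that time,
\[
\|w(\tau)\|\le CM\int_{\tau_0}^\tau e^{\mu_2(\tau-\tau')}
e^{2\mu\tau'}d\tau'\le CMe^{2\mu\tau},
\]
because $\mu_2<2\mu$. For large $S_0$ the smallness is thus
maintained up to $-S_0$.

For $\tau_0=-\infty$, existence follows by letting the initial time
tend to $-\infty$. The difference of two solutions as in the
statement is bounded, for very negative $\tau'<\tau$, by
$Ce^{\mu_2(\tau-\tau')}e^{2\mu\tau'}$. Letting $\tau'\to-\infty$
gives uniqueness.
\end{proof}

With $A=Z(e^{\mu\tau}z)$, the lemma yields the solution $\cU$ of
\eqref{ancient}. It also shows that $\cU$ is the only solution with
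this behavior in $\R^N$. Any limit of translates
$\cU(\cdot+z_j,\cdot)$ with $z_j\to\pm\infty$ is within
$Ce^{2\mu\tau}$ of $\alpha_\pm$, and hence equals $\alpha_\pm$.
Therefore
\begin{equation}\label{ends}
\cU(z,\tau)\to\alpha_\pm\quad\text{as }z\to\pm\infty,
\text{ locally uniformly in }\tau .
\end{equation}

\subsection{Proof of Theorem \ref{th-gen}}

Let $Y(\sigma;x,\ep')$ solve $Y_\sigma=F(Y)+\ep'G(x,0,Y)$ with
$Y(0)=u_0(x)$. We claim that, as long as $\ep'e^{\mu\sigma}$ is less
than a small constant,
\begin{equation}\label{Yest}
|Y(\sigma;x,\ep')-Y(\sigma;x,0)|\le C\ep'e^{\mu\sigma},\qquad
|\nabla^j_{(x,\ep')}Y|\le Ce^{j\mu\sigma}\quad(j=1,2).
\end{equation}
The difference $w$ in the first bound satisfies
$w'=F'(Y(\sigma;x,0))w+O(|w|^2+\ep')$. That bound therefore follows
from Lemma \ref{orbits} by a continuity argument. It shows that the
coefficient of the variational equation differs from
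$F'(Y(\sigma;x,0))$ by a function with bounded integral. The
solution operator is thus still bounded by
$Ce^{\mu(\sigma-\sigma')}$. The equations for the first and second
derivatives have sources $O(1)$ and $O(e^{2\mu\sigma})$, which
proves the claim.

Set $A(y,\tau)=Y(\tau-\tau_0;\ep y,\ep)$. Since
$\ep e^{\mu(\tau-\tau_0)}=e^{\mu\tau}$, we have
$|\nabla A|\le Ce^{\mu\tau}$ and $|\Delta A|\le Ce^{2\mu\tau}$ for
$\tau\le-S_0$, with $S_0$ large. Freezing the time in $G$ causes an
error $C\ep^{1+k}(\tau-\tau_0)\le Ce^{2\mu\tau}$. Lemma \ref{shadow}
gives
\begin{equation}\label{uA}
\|\ue-A\|\le Ce^{2\mu\tau}\qquad(\tau_0\le\tau\le-S_0).
\end{equation}

We now identify the limits of $A$. For $s\in\Gamma_0$, the orbit
$Y(\sigma;s,0)$ tends to $a$ exponentially, uniformly in $s$. Each
first derivative $w$ of $Y$ at $(s,0)$ solves $w'=F'(a)w+g$, where
$e^{-\mu\sigma}g$ decays exponentially. Hence $e^{-\mu\sigma}w$
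converges uniformly to a multiple of $\ee$.

For the derivatives in $x$, this multiple is a linear form of the
initial value $w(0)$. The form is nonzero, as one sees by starting
from $\ee$ at a large time, and it vanishes on the tangent space of
$W^s$. By \eqref{data}, there are continuous functions $p\neq0$ and
$q$ such that
\[
e^{-\mu\sigma}\,y\cdot\nabla_xY(\sigma;s,0)\to p(s)\,(n\cdot y)\,\ee,
\qquad e^{-\mu\sigma}\partial_{\ep'}Y(\sigma;s,0)\to q(s)\,\ee .
\]
Let $s_j\to s$ in $\Gamma_0$, $\sigma_j\to\infty$, $y_j\to y$, and
$r\geq0$. Then
\begin{equation}\label{Ylim}
Y\big(\sigma_j+\tau;\,s_j+e^{-\mu\sigma_j}y_j,\,re^{-\mu\sigma_j}\big)
\to Z\big(e^{\mu\tau}(p\,n\cdot y+rq)\big).
\end{equation}
Indeed, by Taylor's formula and \eqref{Yest}, any limit is an orbit
of the kinetics equal to
$a+e^{\mu\tau}(p\,n\cdot y+rq)\ee+O(e^{2\mu\tau})$ as
$\tau\to-\infty$, and this determines it. Taking $r=0$, $s_j=s$ and
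$y_j=n$, we see that $Z(p)$ is a limit of points of $\cB_+$. Hence
$p>0$.

Take now $\ep_j\to0$ and points $x_j$, and put $d_j=d(x_j,0)$. We
pass to subsequences freely. Since $F$ and $G$ are bounded, the
rescaled solutions converge locally uniformly on $\R^N\times\R$.

Suppose first that $d_j/\ep_j$ is bounded. We center the variable
$y$ at the point $s_j\in\Gamma_0$ nearest to $x_j$. By \eqref{uA}
and \eqref{Ylim} with $r=1$, the limit solution is within
$Ce^{2\mu\tau}$ of $Z(e^{\mu\tau}(p\,n\cdot y+q))$. By uniqueness it
equals $\cU(n\cdot y+q/p,\,\tau+\mu^{-1}\ln p)$.

Suppose next that $d_j/\ep_j\to+\infty$, and center $y$ at $x_j$. If
$d_j$ stays away from zero, $u_0(x_j)$ lies in a compact subset of
$\cB_+$. If $d_j\to0$, define $\sigma_j$ by $d_je^{\mu\sigma_j}=1$.
Then $Y(\sigma_j;x_j,\ep_j)\to Z(p)\in\cB_+$ by \eqref{Ylim} and
\eqref{Yest}, while $|\tau_0|-\sigma_j\to\infty$. In both cases the
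stability of $\alpha_+$ gives $A(0,\tau)\to\alpha_+$. The same
argument applies at every fixed $y$. By \eqref{uA} and uniqueness,
the limit solution is $\alpha_+$. The case $d_j/\ep_j\to-\infty$ is
symmetric.

In view of \eqref{ends}, the asserted convergence holds along every
sequence of points. Hence it is uniform. \qed

\section{Motion of interface}\label{s:motion}

In this section only (S) is assumed. We need to allow small
modifications of $\Gamma_t$. Let $0\le t_*<T$ and $K\ge1$. A family
$\hat\Gamma_t=\hat X(\Gamma_0,t)$, $t_*\le t\le T$, is called
{\it $K$-admissible} if $\hat X$ is smooth,
$\|\hat X-X\|_{C^{12}}$ is less than a small constant depending only
on $X$, and
\begin{equation}\label{adm}
\big\|\ep^{k-1}\hat V_n-c-\ep\big(-b(N-1)\hat\kappa+\gamma\big)
\big\|_{C^1(\hat\Gamma_t)}\le K\ep^2 .
\end{equation}
Let $\hat d$ be its signed distance function. In this section, bars
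denote extensions relative to $\hat\Gamma_t$, parametrized by its
normal trajectories.

\begin{prop}\label{key}
There exist $\delta_*,C>0$, independent of $K$ and $t_*$, and
$\ep_1(K)>0$, with the following property. If $\ep<\ep_1$, the
family $\hat\Gamma_t$ is $K$-admissible, and $u$ solves $\Pe$ with
$\delta:=\|u(t_*)-U(\hat d(t_*)/\ep)\|\le\delta_*$, then there is a
function $h(s,t)$ such that, for $t_*\le t\le T$,
\[
\Big\|u(t)-U\Big(\frac{\hat d}\ep-\bar h\Big)\Big\|
\le C\Big(\ep+\frac\delta{1+(t-t_*)/\ep^k}\Big),\qquad
\|h(t)\|\le C\big(\delta+\ep+K\ep^{2-k}(t-t_*)\big).
\]
\end{prop}

We take $t_*=0$, drop the hats, and assume $K\ep\le1$. As in
\cite{AHM}, we replace $d$ by a smooth increasing function of $d$
which equals $d$ for $|d|\le d_0$ and is constant for
$\pm d\ge2d_0$. This changes $U(d/\ep)$ by an exponentially small
amount. Constants $C$ do not depend on $K$, nor on the parameters
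$\Lambda$ and $C_1$ introduced below.

\subsection{A family of approximate solutions}

For functions on $\Gamma_0$, the operators $\nabla$ and $\Delta$ are
taken in the metric induced by $X(\cdot,t)$. We write
$[h]_j=\ep^j\|\nabla^jh\|$. The displacement $h$ of the layer will
solve
\begin{equation}\label{heq}
\ep^kh_t=\ep^2\big(b\Delta h+\tfrac c2|\nabla h|^2\big).
\end{equation}
Put $\omega=c/2b$ and $H=(e^{\omega h}-1)/\omega$, with $H=h$ if
$c=0$. Then \eqref{heq} becomes
\begin{equation}\label{Heq}
\ep^kH_t=\ep^2b\Delta H .
\end{equation}
Every solution $\phi$ of \eqref{Heq} satisfies
\begin{equation}\label{heat}
[\phi(t)]_j\le C\Big(\frac{t-t'}{\ep^k}\Big)^{-j/2}\|\phi(t')\|
\qquad(0\le j\le4,\ \ t'<t\le T).
\end{equation}
This follows from the maximum principle for the scalar equation
\eqref{Heq} and from interior Schauder estimates, on cylinders of
duration $t-t'$ and radius comparable to
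$(\ep^{2-k}(t-t'))^{1/2}$. After rescaling such a cylinder to unit
size, the coefficients have bounded derivatives.

Given $h$, let $\zeta=d/\ep-\bar h$, let $P,Q$ be the extensions of
$\ep^2\Delta h$ and $\ep^2|\nabla h|^2$, and define
\[
A[h]=U(\zeta)+W,\qquad
W=\ep U_1(x,t,\zeta)+(P-\ep\Delta d)U_2(\zeta)+QU_3(\zeta).
\]
We write $\cP u=\ep^ku_t-\ep^2D\Delta u-F(u)-\ep G(x,t,u)$.

\begin{lem}\label{residual}
If $h$ solves \eqref{heq}, $\|h\|\le\ep^{-1/4}$, $[h]_j\le1$ for
$1\le j\le4$, and $\ep$ is small, then
\[
\|\cP A[h]\|\le C\big(\ep^2(K+\|h\|)+[h]_1^3+[h]_2^{3/2}+[h]_3+[h]_4\big).
\]
\end{lem}

\begin{proof}
Call a term {\it negligible} if it obeys this bound. Where
$|d|\ge d_0$, the functions $U_2,U_3$ and all $\zeta$-derivatives
are exponentially small in $1/\ep$, and so are $F(U)$ and
$F'(U)U_1+G(U)$. What remains is $O(\ep^2)$.

Let $|d|<d_0$ and $z=d/\ep$. We have $d_t=-V_n(s(x,t),t)$ and
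$\nabla d\cdot\nabla\bar h=0$. The metric of the parallel surface at
distance $d$ differs from that of $\Gamma_t$ by $O(|d|)$ in $C^1$.
Differentiating $x=X(s,t)+d\,n(s,t)$ gives
$|s_t|\le C|d|\,|\nabla V_n|$, so that $\ep^k|s_t|\le C\ep^2|d|$ by
\eqref{adm}. From these facts, \eqref{adm} and \eqref{heq} we obtain
\begin{align*}
\rho_1&:=\ep^k\zeta_t+c=\ep(b\Delta d-\gamma)-bP-\tfrac c2Q
+O\big(\ep^2(K+|z|)\big),\\
\rho_2&:=\ep^2\Delta\zeta=\ep\Delta d-P
+O\big(\ep|z|([h]_2+\ep[h]_1)\big),\\
\rho_3&:=\ep^2|\nabla\zeta|^2-1=Q+O\big(\ep|z|[h]_1^2\big).
\end{align*}
We have $|z|e^{-\vt|\zeta|}\le C(1+\|h\|)$, and by Young's
inequality
\[
\ep(1+\|h\|)\big([h]_2+[h]_1^2\big)\le
C\big(\ep^3(1+\|h\|)^3+[h]_2^{3/2}+[h]_1^3\big),
\qquad \ep^3(1+\|h\|)^3\le C\ep^2 .
\]
The three remainders are thus negligible after multiplication by
$U'$ or $U''$. By \eqref{wave} and \eqref{corr}, up to negligible
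terms,
\begin{align*}
\cP(U(\zeta))&=\rho_1U'-\rho_2DU'-\rho_3DU''-\ep G(U)\\
&=(P-\ep\Delta d)(DU'-bU')-Q\big(DU''+\tfrac c2U'\big)
-\ep\big(G(U)+\gamma U'\big)=LW .
\end{align*}

Regarding $W$ as a function of $(x,t,\zeta)$, we have
\[
\cP A[h]=\cP(U(\zeta))-LW+R_1+R_2,
\]
where
\begin{align*}
R_1&=\rho_1W_\zeta-\rho_2DW_\zeta-\rho_3DW_{\zeta\zeta}
+O(|W|^2+\ep|W|),\\
R_2&=\ep^kW_t-\ep^2D\Delta_xW-2\ep^2D\,\nabla\zeta\cdot\nabla_xW_\zeta .
\end{align*}
Each of $\rho_i,W,W_\zeta,W_{\zeta\zeta}$ is
$O(\ep+[h]_2+[h]_1^2)$. Hence $R_1$ is negligible.

In $R_2$, the terms coming from $\ep U_1$ and $\ep(\Delta d)U_2$ are
$O(\ep^2)$. For the other terms, use \eqref{heq} to eliminate $h_t$,
and note that $\nabla d\cdot\nabla P=\nabla d\cdot\nabla Q=0$. They
are bounded by a constant times
\[
[h]_4+[h]_1[h]_3+[h]_2^2+[h]_1^2[h]_2
+\ep\big([h]_3+[h]_2+[h]_1^2\big)+\ep^2,
\]
which is negligible.
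\end{proof}

\subsection{Converting the error into a displacement}

Let $\Lambda\ge1$, $t''=t'+\Lambda\ep^k$ and
$I=[t',t'']\cap[0,T]$. Let $h$ solve \eqref{heq} on $I$, and set
\[
w=u-A[h],\qquad\delta'=\|w(t')\|,\qquad r=\sup_I\|\cP A[h]\|.
\]
Let $\phi$ be the solution of \eqref{Heq} for $t\geq t'$ with
initial value
\begin{equation}\label{phi}
\phi(s,t')=-\int_{|z|<d_0/\ep}\Psi\big(z-h(s,t')\big)\cdot
w\big(X(s,t')+\ep z\,n(s,t'),t'\big)\,dz .
\end{equation}
Note that $\|\phi\|\le C\delta'$.

\begin{lem}\label{step}
There exists $C$ such that, for every $\Lambda\geq1$, there is
$\eta_\Lambda>0$ with the following property. If
$\ep,\delta',r,[h]_1,[h]_2\le\eta_\Lambda$ and $\|h\|\le\ep^{-1/4}$
on $I$, then $\|w\|\le C(\delta'+\Lambda r)$ on $I$. If $t''\le T$,
we also have
\[
\|w+U'(\zeta)\bar\phi\|\le C\big(\Lambda^{-1}\delta'+\Lambda r\big)
\quad\text{at }t=t''.
\]
\end{lem}

\begin{proof}
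The error solves $\ep^kw_t=\ep^2D\Delta w+Bw-\cP A[h]$, where $B$ is
the mean of $F'+\ep G_u$ on the segment from $A[h]$ to $u$. By
\eqref{crude},
\[
\|B-F'(U(\zeta))\|\le C(\Lambda)\eta_\Lambda .
\]
Let $\tilde w$ solve the homogeneous equation with this coefficient,
starting at some time in $I$ from data of norm at most $1$. By
Duhamel's formula it suffices to prove two bounds. The first is
$\|\tilde w\|\le C$ on $I$. The second, when the starting time is
$t'$ and $\tilde\phi$ is defined by \eqref{phi} with $\tilde w$ in
place of $w$, is
$\|\tilde w+U'(\zeta)\bar{\tilde\phi}\|\le C/\Lambda$ at $t''$.

Fix $\Lambda$. Suppose that one of these bounds fails, at points
$x_j$, along a sequence of examples with $\eta_\Lambda\to0$. Use the
variables $y=(x-x_j)/\ep$ and $\tau=t/\ep^k$, with $\tau=0$ at the
starting time. By \eqref{crude}, the solutions are bounded, and the
first bound cannot fail at times $\tau\le1$ if $C$ is large. Pass to
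a subsequence along which the data converge weakly-$*$ to some
$w_0$. The derivatives of $\zeta$ in $(y,\tau)$ are bounded, so
there are two cases.

If $\zeta\to\pm\infty$ at the origin, then $B\to F'(\alpha_\pm)$ and
$U'(\zeta)\to0$ locally uniformly. By (S) and Lemma \ref{planar}(i),
the limit solution is bounded by $Ce^{-\vt\tau}$.

Otherwise $\zeta$ is bounded at the origin, and
$|d(x_j)|\le C\ep^{3/4}$. The formulas for $\rho_1$ and the
smallness of $[h]_1$ show that, after a rotation,
$\zeta\to\zeta_0+y_N-c\tau$ locally uniformly. In the coordinates
$(y',z)$, with $z=\zeta_0+y_N-c\tau$, the limit of $\tilde w$ solves
the planar problem of Lemma \ref{planar}(ii).

The rescaled tubular coordinates $(s,\zeta)$ converge in
$C^1_{loc}$ to $(y',z)$, and the rescaled metrics converge to the
Euclidean one. Since $\Psi$ is integrable, the initial value of
$\tilde\phi$ converges weakly-$*$ to $-\int\Psi\cdot w_0\,dz$.
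Consequently
\[
\tilde\phi\to-e^{b\tau\Delta_{y'}}\int\Psi\cdot w_0\,dz
\]
locally uniformly for $\tau>0$.

In both cases, Lemma \ref{planar} shows that the limit satisfies the
required bounds, with a constant independent of $\Lambda$. Taking
$C$ larger than this constant gives a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

Let $t_n=n\Lambda\ep^k$. We construct $h$ inductively; it will jump
at the times $t_n$. On $[t_n,t_{n+1})$, let $h$ be the solution of
\eqref{heq} that corresponds to
\[
H=\sum_{i<n}\phi_i .
\]
In particular $h=0$ on the first interval. Put $w=u-A[h]$ and
$\delta_n=\|w(t_n)\|$. Let $\phi_n$ be the solution of \eqref{Heq}
on $[t_n,T]$ given by \eqref{phi} with $t'=t_n$. Thus $\phi_n$ is
added to $H$ only at time $t_{n+1}$, after it has been smoothed. We
have $\delta_0\le\delta+C\ep$.

We claim that, for suitable $C_1$ and $\Lambda$,
\begin{equation}\label{induction}
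\delta_n\le\frac{\delta_0}{(n+1)^{3/2}}+\Lambda\ep^2E_n,\qquad
E_n:=C_1K(1+C_1\Lambda\ep^2)^n,
\end{equation}
whenever $t_n\le T$. The constants are chosen in the order
$C_1,\Lambda,\delta_*,\ep_1$. Since $n\Lambda\ep^2\le T$, we have
$E_n\le E:=C_1Ke^{C_1T}$. The claim is clear for $n=0$. Assume that
it holds up to $n$.

\medskip\noindent{\it Size of the displacement.} By \eqref{heat}, on
$[t_n,t_{n+1}]$,
\[
[H]_j\le C\Sigma_j,\qquad
\Sigma_j:=\sum_{i<n}\delta_i\big((n-i)\Lambda\big)^{-j/2}.
\]
Put $\ell=(n+1)\Lambda$. For $j=1,2,3$ we have
$\sum_{i<n}(i+1)^{-3/2}(n-i)^{-j/2}\le C(n+1)^{-j/2}$. Hence
\eqref{induction} gives
\begin{equation}\label{Sigma}
\begin{aligned}
\Sigma_0&\le3\delta_0+E_n/C_1-K,&
\Sigma_1&\le C\big(\delta_0\ell^{-1/2}+E\ep\big),\\
\Sigma_2&\le C\big(\delta_0\ell^{-1}+E\ep^2|\ln\ep|\big),\qquad&
\Sigma_4\le\Sigma_3&\le C\big(\delta_0\ell^{-3/2}
+\Lambda^{-1/2}\ep^2E_n\big).
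\end{aligned}
\end{equation}
Also $\Sigma_0\le3\delta_0+E\ep^{2-k}t_n$. If $c\ne0$, then $k=1$
and $\Sigma_0$ is small. In all cases, therefore, $|\omega|\,\|H\|$
is small, $h$ is well defined, and
$\|h\|\le C\Sigma_0\le\ep^{-1/4}$. By the chain rule,
$[h]_1\le C\Sigma_1$, $[h]_2\le C(\Sigma_2+\Sigma_1^2)$, and
\[
[h]_1^3+[h]_2^{3/2}+[h]_3+[h]_4\le
C\big(\Sigma_1^3+\Sigma_2^{3/2}+\Sigma_3\big).
\]
For $\ep<\ep_1$ we have
$(E\ep)^3+(E\ep^2|\ln\ep|)^{3/2}\le\ep^2$. Lemma \ref{residual} now
bounds the residual $r_n$ on this time interval:
\begin{equation}\label{rn}
r_n\le C\Big(\delta_0\ell^{-3/2}
+\ep^2E_n\big(C_1^{-1}+\Lambda^{-1/2}\big)\Big).
\end{equation}
Once $\Lambda$ is fixed, the hypotheses of Lemma \ref{step} hold for
small $\delta_*$ and $\ep_1$.

\medskip\noindent{\it The jump at $t_{n+1}$.} At this time
$[\phi_n]_j\le C\Lambda^{-j/2}\delta_n$. Put
\[
\eta=\ep+\delta_n+[h]_1+[h]_2+|\omega|\,\|H\|.
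\]
Adding $\phi_n$ to $H$ changes $h$ by $\phi_n+O(\eta\delta_n)$. It
changes $P$ and $Q$ by $O((\Lambda^{-1}+\eta)\delta_n)$. It
therefore changes $A[h]$ by
\[
-U'(\zeta)\bar\phi_n+O\big((\Lambda^{-1}+\eta)\delta_n\big).
\]
The first term cancels the main part of the error. By Lemma
\ref{step},
\[
\delta_{n+1}\le C(\Lambda^{-1}+\eta)\delta_n+C\Lambda r_n
\le\tfrac14\delta_n+C\Lambda r_n,
\]
if $\Lambda$ is large and $\delta_*,\ep_1$ are small.

\medskip\noindent{\it Completion of the proof.} Inserting
\eqref{induction} and \eqref{rn}, we find a constant $C'$,
independent of $C_1$ and $\Lambda$, such that
\[
\delta_{n+1}\le\Big(\frac14+\frac{C'}{\sqrt\Lambda}\Big)
\frac{\delta_0}{(n+1)^{3/2}}
+\Big(\frac14+\frac{C'}{C_1}+\frac{C'}{\sqrt\Lambda}\Big)
\Lambda\ep^2E_n .
\]
Choose $C_1=4C'$ and $\sqrt\Lambda\ge10C'$. Since
$\frac14+\frac1{10}<2^{-3/2}$, this proves \eqref{induction} for
$n+1$.

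The parameters $C_1,\Lambda$ are now fixed, independently of $K$,
and $C$ may depend on them. The bound for $\|h\|$ follows from that
for $\Sigma_0$. On $[t_n,t_{n+1})$, Lemma \ref{step} gives
\[
\|u-U(\zeta)\|\le\|w\|+\|W\|\le
C\big(\delta_n+r_n+\ep+\Sigma_2+\Sigma_1^2\big).
\]
By \eqref{induction}, \eqref{Sigma} and \eqref{rn}, this is at most
$C(\ep+\delta_0/(n+1))$ for $\ep<\ep_1$. \qed

\section{Proof of the main results}\label{s:proof}

We return to the notation of the introduction. We shall use two
elementary facts about the normal graph of $\ep g$ over $\Gamma_t$,
where $g$ is bounded with its derivatives. Its signed distance
function is
\begin{equation}\label{graph}
\hat d=d-\ep\bar g+O(\ep^2)\qquad\text{for }|d|\le d_0 .
\end{equation}
At corresponding points, its mean curvature is $\kappa+O(\ep)$ and
its normal velocity is $V_n+\ep g_t+O(\ep^2)$, both in $C^1$. Away
from a fixed neighborhood of the interface, all the profiles that we
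compare are exponentially close to $\alpha_\pm$, so the value of a
bounded phase is immaterial there.

\subsection{Proof of Theorem \ref{motion}}

If $c=0$, the family $\Gamma_t$ is $1$-admissible, and Proposition
\ref{key} gives the result. If $c\neq0$, the graph of $\ep h_1$ over
$\Gamma_t$ is $K$-admissible for some fixed $K$, by \eqref{h1}, and
it coincides with $\Gamma_0$ at $t=0$. Proposition \ref{key} gives a
displacement with $\|h\|\le C(\delta+\ep)$, and \eqref{graph}
completes the proof. \qed

\subsection{Proof of Theorem \ref{general} and Corollary \ref{thick}}

With $p,q$ as in Theorem \ref{th-gen}, define
\[
h_0=z_0-\frac qp+\frac c\mu\ln p .
\]
Let $\eta>0$, and choose a smooth $\tilde h_0$ with
$\|\tilde h_0-h_0\|\le\eta$. By (N) and Theorem \ref{th-gen}, there
is $S$ such that, at $t_*=t^\ep+S\ep^k$ and for small $\ep$,
\begin{equation}\label{start}
\Big\|\ue(t_*)-U\Big(\frac{d(\cdot,0)}\ep-cS-\bar h_0\Big)\Big\|\le\eta .
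\end{equation}

For $t_*\le t\le T$, let $\hat\Gamma_t$ be the normal graph of
$\ep g(\cdot,t)$ over $\Gamma_{t-t^\ep}$. Here $g=\tilde h_0$ if
$c=0$, while for $c\ne0$
\[
g(s,t)=\tilde h_0(s)+\int_{t^\ep}^t\Big(
-b(N-1)\kappa\big(X(s,t'-t^\ep),t'-t^\ep\big)
+\gamma\big(X(s,t'-t^\ep),t'\big)\Big)dt'.
\]
For small $\ep$, this family is $K$-admissible with $K$ depending on
$\tilde h_0$. Indeed, when $c=0$, the shift of time in $\gamma$
contributes only $O(\ep t^\ep)$ to \eqref{adm}.

Near the interface,
$d(\cdot,t_*-t^\ep)=d(\cdot,0)-\ep cS+O(\ep^2)$. Hence
\eqref{graph} and \eqref{start} give
$\|\ue(t_*)-U(\hat d(t_*)/\ep)\|\le C\eta$ for small $\ep$, with $C$
independent of $\eta$. Since $\delta_*$ does not depend on $K$,
Proposition \ref{key} applies once $\eta$ is small.

For one fixed $\eta$, this proves \eqref{est-general} on $[t_*,T]$.
On $[t^\ep,t_*]$ the estimate only asserts that $\ue$ is bounded,
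which follows from Theorem \ref{th-gen}.

If $c\neq0$, then
$g(\cdot,t)=\tilde h_0+h_1(\cdot,t-t^\ep)+O(t^\ep)$, and the
proposition gives $\|h\|\le C(\eta+K\ep)$. The upper limit of the
quantity in \eqref{fine} is thus at most $C\eta$. As $\eta$ is
arbitrary, \eqref{fine} follows.

For the corollary, choose $S'$ so large that the right-hand side of
\eqref{est-general} is less than $\eta/2$ for
$t\ge t^\ep+S'\ep^k$ and small $\ep$. The conclusion then holds at
those times because $h^\ep$ is bounded. For
$t^\ep\le t\le t^\ep+S'\ep^k$ it follows from Theorem \ref{th-gen}
and \eqref{ends}. Finally, if $c=0$, then
$|d(x,t)-d(x,t-t^\ep)|\le C\ep^2|\ln\ep|$. \qed

\section{Application to the FitzHugh-Nagumo system}\label{s:appl}

\subsection{Proof of Theorem \ref{pulse}}

In this range of parameters, Cornwell and Jones \cite{CJ} prove that
the one-dimensional system has a fast pulse, with $c\ne0$, which is
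spectrally stable: $0$ is a simple isolated eigenvalue of $L$, and
the rest of the spectrum lies in the open left half-plane. The rest
state is linearly stable for the kinetics. Since $D=I$, the spectrum
of $L-\xi^2D$ is that of $L$ shifted by $-\xi^2$, and $b=1$. Thus
(S) holds. \qed

\subsection{Persistence of the hypotheses}

\begin{prop}\label{open}
Let $F_\lambda$ depend smoothly on $\lambda$. If {\rm(S), (K), (N)}
hold for $\lambda=0$, then they hold for small $|\lambda|$, with a
wave $(U_\lambda,c_\lambda)$ close to $(U,c)$.
\end{prop}

\begin{proof}
The map $(W,c')\mapsto LW+c'U'$, restricted to $\int\Psi\cdot W=0$,
is an isomorphism. The implicit function theorem gives a locally
unique bounded solution $(U_\lambda,c_\lambda)$ of the differential
equation in \eqref{wave}. By hyperbolicity, it converges to the
perturbed equilibria.

The operator $L_\lambda$ is a small relatively bounded perturbation
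of $L$. For large $\xi$, stability of $L_\lambda-\xi^2D$ is uniform,
as in the proof of Lemma \ref{planar}. For $\xi$ in a compact set
not containing $0$, it persists by upper semicontinuity of the
spectrum. For small $\xi$, the only spectrum near the imaginary axis
is a simple eigenvalue $-b_\lambda\xi^2+O(\xi^4)$, and
$b_\lambda\to b$. Hence (S) persists. Condition (K) is open, and
$\mu_\lambda\to\mu$, $Z_\lambda\to Z$ uniformly on $\R$.

On time intervals of length $\Lambda_0$, the orbits
$Z_\lambda(e^{\mu_\lambda\tau}z)$ are uniformly close to orbits on
the unperturbed unstable manifold. Lemma \ref{slow} therefore
applies to the perturbed system, and $\mu_2<2\mu_\lambda$. The proof
of Lemma \ref{shadow} gives
\[
\|\cU_\lambda(\cdot,\tau)-Z_\lambda(e^{\mu_\lambda\tau}\cdot)\|
\le Ce^{2\mu_\lambda\tau}\qquad(\tau\le-S_0),
\]
with constants independent of $\lambda$. By the uniqueness in that
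lemma, every limit of $\cU_\lambda(\cdot+z_\lambda,\cdot)$ as
$\lambda\to0$ is the corresponding translate of $\cU$ or, when
$z_\lambda\to\pm\infty$, the constant $\alpha_\pm$. In view of
\eqref{ends}, $\cU_\lambda\to\cU$ uniformly in $z$ on bounded time
intervals.

At a fixed large time, $\cU_\lambda$ is therefore as close as we
wish to a translate of $U_\lambda$. In one dimension, a spectrally
stable wave attracts all solutions in a uniform neighborhood to its
translates \cite{Sat,He}. The size of this neighborhood depends only
on bounds for the linear semigroup and the nonlinearity, so it is
uniform in $\lambda$. This proves (N).
\end{proof}

\subsection{Proof of Theorem \ref{front}}

Consider first the scalar equation with nonlinearity $f$. Its front
is spectrally stable \cite{FMc,Sat,He}, and (K) is immediate. By its
construction and the maximum principle, $\cU$ takes values between
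the stable zeros of $f$, and it satisfies \eqref{ends}. Fife and
McLeod \cite{FMc} show that such a solution converges uniformly to a
translate of the front. Hence (N) holds.

For $\lambda=0$, system \eqref{FN} is triangular. The component
$u_*$ is the scalar front, and $v_*$ is the bounded solution of
$D_2v''+cv'-\beta_2v=-\beta_1u_*$. The diagonal entries of
$L-\xi^2D$ are the scalar operator shifted by $-\xi^2$ and
$D_2\partial_z^2+c\partial_z-\beta_2-D_2\xi^2$. The second component
of $\Psi$ vanishes, so $b=1$, and (S) holds. At the saddle, the
eigenvalues of $F'(a)-\xi^2D$ are $\mu-\xi^2$ and
$-\beta_2-D_2\xi^2$, and (K) holds.

The first component of $\cU$ is the scalar solution just discussed.
The difference between the second component and the corresponding
translate of $v_*$ solves a damped heat equation whose source tends
uniformly to zero. Thus (N) holds, and Proposition \ref{open} gives
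the first assertion.

If $f$ is odd, equation \eqref{wave} is invariant under
$(U(z),c)\mapsto(-U(-z),-c)$. Local uniqueness up to translation
then forces $c_\lambda=0$. Differentiating \eqref{wave}, one checks
that $(\beta_1u_*',-\lambda v_*')$ solves $L^*\Psi=0$. Normalizing
this solution gives \eqref{b-FN}, and Theorem \ref{general} gives
the $O(\ep)$ estimate. \qed

\begin{thebibliography}{FLWZ}
\small

\bibitem[AHM]{AHM} M. Alfaro, D. Hilhorst and H. Matano, The
singular limit of the Allen-Cahn equation and the FitzHugh-Nagumo
system, J. Differential Equations 245 (2008), 505--565.

\bibitem[AM]{AM} M. Alfaro and H. Matano, On the validity of formal
asymptotic expansions in Allen-Cahn equation and FitzHugh-Nagumo
system with generic initial data, Discrete Contin. Dyn. Syst. Ser. B
17 (2012), 1639--1649.

\bibitem[C1]{C1} X. Chen, Generation and propagation of interfaces
for reaction-diffusion equations, J. Differential Equations 96
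(1992), 116--141.

\bibitem[C2]{C2} X. Chen, Generation and propagation of interfaces
in reaction-diffusion systems, Trans. Amer. Math. Soc. 334 (1992),
877--913.

\bibitem[CJ]{CJ} P. Cornwell and C. K. R. T. Jones, On the existence
and stability of fast traveling waves in a doubly diffusive
FitzHugh-Nagumo system, SIAM J. Appl. Dyn. Syst. 17 (2018),
754--787.

\bibitem[EY]{EY} S.-I. Ei and E. Yanagida, Dynamics of interfaces in
competition-diffusion systems, SIAM J. Appl. Math. 54 (1994),
1355--1373.

\bibitem[ESS]{ESS} L. C. Evans, H. M. Soner and P. E. Souganidis,
Phase transitions and generalized motion by mean curvature, Comm.
Pure Appl. Math. 45 (1992), 1097--1123.

\bibitem[FLWZ]{FLWZ} M. Fei, F. Lin, W. Wang and Z. Zhang,
Matrix-valued Allen-Cahn equation and the
Keller-Rubinstein-Sternberg problem, Invent. Math. 233 (2023),
1--80.

\bibitem[FMc]{FMc} P. C. Fife and J. B. McLeod, The approach of
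solutions of nonlinear diffusion equations to travelling front
solutions, Arch. Rational Mech. Anal. 65 (1977), 335--361.

\bibitem[FM]{FM} J. Fischer and A. Marveggio, Quantitative
convergence of the vectorial Allen-Cahn equation towards multiphase
mean curvature flow, Ann. Inst. H. Poincar\'e C 41 (2024).

\bibitem[HS]{HS} M. Haragus and A. Scheel, Corner defects in almost
planar interface propagation, Ann. Inst. H. Poincar\'e C 23 (2006),
283--329.

\bibitem[He]{He} D. Henry, Geometric Theory of Semilinear Parabolic
Equations, Lecture Notes in Math. 840, Springer, 1981.

\bibitem[HKMN]{HKMN} D. Hilhorst, G. Karali, H. Matano and K.
Nakashima, Singular limit of a spatially inhomogeneous
Lotka-Volterra competition-diffusion system, Comm. Partial
Differential Equations 32 (2007), 879--933.

\bibitem[I]{I} T. Ilmanen, Convergence of the Allen-Cahn equation to
Brakke's motion by mean curvature, J. Differential Geom. 38 (1993),
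417--461.

\bibitem[Ka]{Ka} T. Kapitula, Multidimensional stability of planar
travelling waves, Trans. Amer. Math. Soc. 349 (1997), 257--269.

\bibitem[Ke]{Ke} J. P. Keener, A geometrical theory for spiral waves
in excitable media, SIAM J. Appl. Math. 46 (1986), 1039--1056.

\bibitem[Ku]{Ku} Y. Kuramoto, Instability and turbulence of
wavefronts in reaction-diffusion systems, Progr. Theoret. Phys. 63
(1980), 1885--1903.

\bibitem[LT]{LT} T. Laux and K. Takasao, Convergence of a
vector-valued Allen-Cahn system to Brakke's multiphase mean
curvature flow, arXiv:2608.26842.

\bibitem[MS]{MS} P. de Mottoni and M. Schatzman, Geometrical
evolution of developed interfaces, Trans. Amer. Math. Soc. 347
(1995), 1533--1589.

\bibitem[RW]{RW} B. de Rijk and J. van Winden, Stability and
dynamics of planar fronts in reaction-diffusion systems under
nonlocalized perturbations, preprint.

\bibitem[Ro]{Ro} V. Roussier, Stability of radially symmetric
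travelling waves in reaction-diffusion equations, Ann. Inst. H.
Poincar\'e C 21 (2004), 341--379.

\bibitem[San]{San} B. Sandstede, Stability of travelling waves,
Handbook of Dynamical Systems, Vol. 2, North-Holland, 2002,
983--1055.

\bibitem[Sat]{Sat} D. H. Sattinger, On the stability of waves of
nonlinear parabolic systems, Adv. Math. 22 (1976), 312--355.

\bibitem[SS]{SS} P. Soravia and P. E. Souganidis, Phase-field theory
for FitzHugh-Nagumo-type systems, SIAM J. Math. Anal. 27 (1996),
1341--1359.

\end{thebibliography}

\end{document}
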